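\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,a4wide}
\newtheorem{thm}{Theorem}[section]
\newtheorem{la}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Defn}[thm]{Definition}
\newtheorem{Number}[thm]{\!\!}
\newenvironment{defn}{\begin{Defn}\rm}{\end{Defn}}
\newenvironment{numba}{\begin{Number}\rm}{\end{Number}}
\newcommand{\Punkt}{\nopagebreak\hspace*{\fill}$\Box$}
\newenvironment{proof}{{\noindent\bf Proof.}}{\Punkt\medskip\par}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\T}{\widehat{T}}
\newcommand{\ve}{\varepsilon}
\newcommand{\sub}{\subseteq}
\newcommand{\one}{{\bf 1}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\GL}{GL}

\begin{document}
\begin{center}
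{\Large\bf A short proof that {\boldmath $p$}-adic Lie groups\\[1mm]
of class {\boldmath $C^k$} are analytic}\vspace{4mm}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent{\bf Abstract.}
We give a short, direct proof of Gl\"ockner's theorem that a
finite-dimensional $C^k$-Lie group ($1\leq k\leq\infty$) over a finite
extension of $\Q_p$ has a $C^k$-compatible analytic structure.
The $p$-th power map is linearized by a $C^k$-chart, and a contraction
estimate shows that multiplication in this chart is given by the
Hausdorff series. Lazard's theory is not used.\\[3mm]
{\footnotesize
{\bf AMS Subject Classification.}
Primary 22E20. Secondary 22E35, 26E30.\\[2mm]
{\bf Keywords and Phrases.}
$p$-adic Lie group, analyticity, difference quotient, power map,
Koenigs linearization, logarithm, Hausdorff series}

\section*{Introduction}
\noindent
A real Lie group whose operations are only $C^k$ becomes analytic in
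suitable coordinates (see \cite{Bir}, \cite{Tao}).
The purpose of this paper is to give a simple proof of the $p$-adic
counterpart, which is due to Gl\"ockner \cite[Theorem~A]{Glo}:\\[3mm]
{\bf Theorem~A.}
{\em Suppose that $\K$ is a finite extension of $\Q_p$ and
$k\in\N\cup\{\infty\}$. Every finite-dimensional $C^k_\K$-Lie group $G$
carries a $\K$-analytic Lie group structure whose underlying
$C^k_\K$-manifold structure is the given one.}\\[3mm]
As in \cite{Glo}, differentiability refers to the calculus of \cite{BGN},
recalled in Section~1.\\[3mm]
{\bf The earlier proof.}
The real arguments integrate differential equations. They do not carry
over, since a smooth $p$-adic function with zero derivative need not be
locally constant. The proof in \cite{Glo}, the only one known to us,
obtains a $\Q_p$-analytic structure from Lazard's characterization of
analytic pro-$p$-groups \cite{Laz}. Most of its work goes into
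compatibility. Taylor expansions of the exponential map are found by
following the individual terms in the expansions of iterated $p$-th
roots. Schikhof's converse of Taylor's theorem \cite{Sch} then makes
one-parameter groups $C^k$, and the two structures are compared using a
Trotter formula and coordinates of the second kind. A further argument
leads from $\Q_p$ to $\K$.\\[3mm]
{\bf Strategy of proof.}
We need none of these steps. Working over $\K$ throughout, we show:
\begin{itemize}
\item[(a)]
There is a $C^k$-chart in which $x^p=px$ (Section~2).
It is an infinite composition of maps tending to the identity.
By the chain rule, the same is true of its iterated difference
quotients, which therefore converge by the ultrametric inequality.
\item[(b)]
In this chart, conjugation has the form $y\mapsto e^{\ad x}y$ for some
Lie bracket (Section~3). The reason is that a $C^1$-map commuting with
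multiplication by $p$ is linear.
\item[(c)]
Two $C^1$ group laws with $x^p=px$ and the same conjugation maps agree
near~$0$ (Section~4). Indeed, their distance $C$ satisfies $C\leq|p|\,C$.
\end{itemize}
By (c), multiplication in the chart from (a) is the Hausdorff series of
the bracket from (b). This yields existence and compatibility at once
(Section~5). Beyond the basic rules of calculus, we quote only the
Inverse Function Theorem and the standard properties of the
logarithmic, exponential and Hausdorff series. An appendix proves two
routine lemmas.\\[3mm]
{\bf Sources of the ideas.}
The small subgroups in Lemma~\ref{small} and the use of
$\lim p^{-n}x^{p^n}$ as a logarithm are taken from \cite{Glo}, where this
logarithm is shown to be strictly differentiable. Such limits go back to
Koenigs \cite{Koe}; for real $C^k$-maps, see Sternberg \cite{Ste}.
The chain rule in the functorial form we use comes from \cite{BGN}.
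Step~(b) adapts a familiar part of the real theory (cf.\ the treatment
of $C^{1,1}$ local groups in \cite{Tao}), and the identity
(\ref{collect}) is an elementary case of Hall's collection process
\cite{Hal}. The plan of proving first that the logarithm is $C^k$ and
then that the law is the Hausdorff series is proposed, for Banach-Lie
groups, in the introduction of \cite{Glo}, but not carried out there.
Our contribution is the pair of short arguments for (a) and (c).\\[3mm]
{\bf Directions for further research.}
Theorem~A is false in positive characteristic \cite{Pos}.
The additional results of \cite{Glo} on Banach-Lie groups are not treated
here. As the proof of (c) uses only the estimates in Lemma~\ref{small},
it seems worthwhile to try the present method in that setting.

\section{Notation and basic facts}
Throughout, $\K$ is a finite extension of $\Q_p$ with ultrametric
absolute value $|.|$, and $\A:=\{t\in\K\colon |t|\leq 1\}$ is its compact
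valuation ring. Vectors carry the maximum norm, matrices the operator
norm. A {\em ball\/} in $\K^d$ means a set $c\A^d$ with $c\in\K^\times$;
it is compact and open. Linearity, differentiability and analyticity
always refer to $\K$.

\begin{defn}
For an open set $U\sub\K^d$, put
$U^{[1]}:=\{(x,y,t)\in U\times\K^d\times\K\colon x+ty\in U\}$.
Continuous maps are called $C^0$. For $k\in\N$, a continuous map
$f\colon U\to\K^e$ is $C^k$ if
\[
f(x+ty)-f(x)=t\,f^{[1]}(x,y,t)\qquad\mbox{on $U^{[1]}$}
\]
for a (unique) $C^{k-1}$-map $f^{[1]}$. It is $C^\infty$ if this holds for
all $k$. We write
\[
f'(x)y:=f^{[1]}(x,y,0)\qquad\mbox{and}\qquad
\T f(x,y,t):=\big(f(x),f^{[1]}(x,y,t),t\big).
\]
A {\em $C^k$-Lie group\/} is a $C^k$-manifold with a group structure
whose multiplication and inversion are $C^k$.
\end{defn}

\begin{numba}
The map $f'(x)$ is linear, being $C^k$ is a local property, analytic maps
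are $C^\infty$, and compositions of $C^k$-maps are $C^k$
\cite[2.2, 4.9, 7.20, 4.5]{BGN}.
If $f\colon U\to V$ is $C^k$, then $\T f\colon U^{[1]}\to V^{[1]}$ is
$C^{k-1}$, so that $\T^jf$ is defined for finite $j\leq k$.
The chain rule \cite[3.1]{BGN} states that
$\T(g\circ f)=\T g\circ\T f$. Hence
\begin{equation}\label{chain}
\T^j(g\circ f)=\T^jg\circ\T^jf,\qquad\mbox{and clearly }\;\T^j\id=\id .
\end{equation}
For $D=\A^d$, we set $D_0:=D$ and $D_{j+1}:=D_j\times D_j\times\A$.
Then $D_j$ is a unit ball, and it lies in the domain of $\T^jf$ whenever
$f$ is a $C^j$-map on~$D$.
\end{numba}

\begin{numba}\label{quoted}
These are the three standard results we quote.
\begin{itemize}
\item[(a)]
{\em Inverse Function Theorem.}
Let $k\in\N\cup\{\infty\}$. If $f\colon U\to\K^d$ is $C^k$ on an open set
$U\sub\K^d$ and $f'(x)$ is invertible, then $f$ restricts to a
$C^k$-diffeomorphism between open neighbourhoods of $x$ and $f(x)$
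(\cite[Thm.\,7.3]{Imp}; the class $SC^k$ used there equals $C^k$ in our
situation).
\item[(b)]
{\em Matrix logarithm.}
For $\|A-\one\|\leq|p|^2$, the series
$\log A=-\sum_{n\geq1}(\one-A)^n/n$ converges and is analytic in $A$.
Moreover, $e^{\log A}=A$ and $\log(A^p)=p\log A$
(see \cite[Ch.\,II, \S8]{Bou}).
\item[(c)]
{\em Hausdorff series.}
Given a Lie bracket on $\K^d$, the series
$x\diamond y=x+y+\frac12[x,y]+\cdots$ converges on each sufficiently small
ball and makes it an analytic group with neutral element $0$, in which
$x^n=nx$ for $n\in\Z$ and $x\diamond y\diamond x^{-1}=e^{\ad x}y$.
See \cite[Ch.\,II, \S6 and \S8; Ch.\,III, \S4, no.\,2]{Bou}.
The two formulas express the formal identities $(e^X)^n=e^{nX}$ and
$e^Xe^Ye^{-X}=\exp(e^{\ad X}Y)$.
\end{itemize}
\end{numba}

\begin{la}\label{linear}
If $f\colon B\to\K^e$ is a $C^1$-map on a ball and $f(px)=pf(x)$ for all
$x\in B$, then $f$ is the restriction of a linear map.
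\end{la}
\begin{proof}
We have $f(0)=0$ and $f(x)=p^{-n}f(p^nx)=f^{[1]}(0,x,p^n)\to f'(0)x$
as $n\to\infty$.
\end{proof}
\noindent
The next two lemmas are proved in Appendix~A.

\begin{la}\label{strict}
Let $f$ be a $C^1$-map on an open $0$-neighbourhood in $\K^d$, and
$\ve>0$. Then $\|f(y)-f(x)-f'(0)(y-x)\|\leq\ve\|y-x\|$ for all $x,y$ in a
sufficiently small ball.
\end{la}

\begin{la}\label{limit}
Let $j\in\N_0$, $D=\A^d$, and let $f_n\colon D\to\K^e$ be $C^j$-maps such
that $\T^jf_n$ converges uniformly on $D_j$. Then $f_n$ converges uniformly
to a $C^j$-map $f$. If $j\geq1$, then $f_n'(0)\to f'(0)$.
\end{la}

\section{Small subgroups and linearization of the power map}
Let $G$ be a $C^k$-Lie group of dimension $d\geq1$, where
$k\in\N\cup\{\infty\}$. Given a $\K^d$-valued chart $\phi$ about $1$ with
$\phi(1)=0$, we write $x*y:=\phi(\phi^{-1}(x)\phi^{-1}(y))$ for $x,y$
near~$0$. Since $x*0=0*x=x$, the derivative of $*$ at $(0,0)$ is
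$(u,v)\mapsto u+v$. By the chain rule, the power map $x\mapsto x^n$ has
derivative $n\id$ at $0$, for each $n\in\Z$.

\begin{la}\label{small}
Let $0<\ve<1$. Each sufficiently small ball $B$ is a group under $*$, and:
\begin{itemize}
\item[\rm(a)]
$\|x*y-x-y\|\leq\ve\min\{\|x\|,\|y\|\}$ for all $x,y\in B$;
\item[\rm(b)]
left and right translations of $(B,*)$ are isometries;
\item[\rm(c)]
$\|x*y*x^{-1}-y\|\leq\ve\|y\|$ for all $x,y\in B$.
\end{itemize}
\end{la}
\begin{proof}
By Lemma~\ref{strict}, on a small ball $B$ we have
$\|x^{-1}+x\|\leq\ve\|x\|$ and
\[
\|x*y-x'*y'-(x-x')-(y-y')\|\leq\ve\max\{\|x-x'\|,\|y-y'\|\}.
\]
Taking $(x',y')=(x,0)$ and $(x',y')=(0,y)$ gives (a). Thus $B$ is closed
under multiplication and inversion. Taking $x'=x$, respectively $y'=y$,
gives (b). By (b) and (a), finally,
$\|x*y*x^{-1}-y\|=\|x*y-y*x\|\leq\ve\|y\|$.
\end{proof}

\begin{prop}\label{koenigs}
Let $\tau$ be a $\K^d$-valued $C^k$-map near $0\in\K^d$ with $\tau(0)=0$
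and $\tau'(0)=p\id$. Then there is a $\K^d$-valued $C^k$-map $\lambda$ near
$0$ such that $\lambda(0)=0$, $\lambda'(0)=\id$ and
$\lambda\circ\tau=p\lambda$.
\end{prop}
\begin{proof}
By Lemma~\ref{strict}, $\sigma:=p^{-1}\tau$ satisfies
$\|\sigma(x)\|=\|x\|$ on some ball. After conjugating $\tau$ by a dilation,
we may assume that this ball is $D=\A^d$. For $s\in\A$, define
\[
g_s\colon D\to D,\qquad g_s(x):=\sigma^{[1]}(0,x,s).
\]
Thus $g_0=\id$, and $g_s(x)=s^{-1}\sigma(sx)$ for $s\neq0$. Each $g_s$ is
$C^k$, with $g_s(0)=0$ and $g_s'(0)=\id$. Writing $\tau^n$ for the $n$-th
iterate of $\tau$, we have by induction
\[
\lambda_n:=p^{-n}\tau^n=g_{p^{n-1}}\circ\cdots\circ g_p\circ g_1 .
\]
Fix an integer $j$ with $1\leq j\leq k$. The formula
\[
\T g_s(x,y,t)=\big(\sigma^{[1]}(0,x,s),\;\sigma^{[1]}(sx,y,st),\;t\big),
\]
valid for all $s\in\A$, shows that $\T g_s(x,y,t)$ is $C^{j-1}$ jointly in
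$(s,x,y,t)$. Each further application of $\T$ costs one order of joint
differentiability, because a difference quotient with $s$ held fixed is a
partial map of the full difference quotient. So $\T^jg_s(z)$ is continuous
in $(s,z)$ on the compact set $\A\times D_j$. As $\T^jg_0=\id$, it follows
that
\begin{equation}\label{toid}
\T^jg_{p^n}\to\id\quad\mbox{uniformly on $D_j$, as $n\to\infty$.}
\end{equation}
In particular, there is $m\in\N$ such that $\T^jg_{p^n}$ maps $D_j$ into
itself for all $n\geq m$. For $n>m$, put
$f_n:=g_{p^{n-1}}\circ\cdots\circ g_{p^m}$. By (\ref{chain}), $\T^jf_n$
maps $D_j$ into itself, and
\[
\T^jf_{n+1}-\T^jf_n=(\T^jg_{p^n}-\id)\circ\T^jf_n .
\]
This tends to $0$ uniformly on $D_j$, by (\ref{toid}). The norm being
ultrametric, $\T^jf_n$ is uniformly Cauchy on $D_j$. By Lemma~\ref{limit},
$f_n$ converges to a $C^j$-map $f$ with $f(0)=0$ and $f'(0)=\id$.
Hence $\lambda_n=f_n\circ\lambda_m$ converges on $D$ to the $C^j$-map
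$\lambda:=f\circ\lambda_m$, which satisfies $\lambda(0)=0$ and
$\lambda'(0)=\id$. The limit does not depend on $j$, so $\lambda$ is $C^k$.
Finally, $\lambda_n\circ\tau=p\lambda_{n+1}$ yields
$\lambda\circ\tau=p\lambda$.
\end{proof}

\begin{cor}\label{logchart}
$G$ has a $C^k$-chart $\psi$ about $1$ with $\psi(1)=0$ and
$\psi(g^p)=p\,\psi(g)$ for $g$ near~$1$.
\end{cor}
\begin{proof}
Apply Proposition~\ref{koenigs} to the map $\tau(x)=x^p$ in any chart
$\phi$ as above. By \ref{quoted}\,(a), $\psi:=\lambda\circ\phi$ is a
$C^k$-chart on some identity neighbourhood.
\end{proof}

\section{Construction of the Lie bracket}
In this section, $*$ denotes the multiplication of $G$ in the chart
$\psi$ from Corollary~\ref{logchart}. We choose a ball $B$ as in
Lemma~\ref{small}, with $\ve=|p|^2$, on which $x^p=px$.

\begin{prop}\label{bracket}
There is a Lie bracket $[x,y]=\ad(x)y$ on $\K^d$ such that
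\[
x*y*x^{-1}=e^{\ad x}y\qquad\mbox{for all $x,y\in B$.}
\]
\end{prop}
\begin{proof}
Conjugation by $x\in B$ is $C^1$ and preserves $p$-th powers. By
Lemma~\ref{linear}, it is the restriction of a linear map $\Ad(x)$. Then
$\Ad\colon(B,*)\to\GL_d(\K)$ is a homomorphism, and
$\|\Ad(x)-\one\|\leq|p|^2$ by Lemma~\ref{small}\,(c). Moreover, $\Ad$ is
$C^1$: for each $y\in B$, the map $x\mapsto\Ad(x)y=x*y*x^{-1}$ is $C^1$,
and $B$ contains a basis of $\K^d$.

By \ref{quoted}\,(b), $\ad:=\log\circ\Ad$ is a $C^1$-map on $B$ with
$e^{\ad x}=\Ad(x)$ and
\[
\ad(px)=\log\big(\Ad(x)^p\big)=p\ad(x).
\]
Using Lemma~\ref{linear} again, we see that $\ad$ extends to a linear map
on $\K^d$. Thus $[x,y]:=\ad(x)y$ is bilinear. It is alternating, because
$\Ad(x)x=x$ implies $\ad(x)x=0$ for $x\in B$.
For $x,z\in B$ and $t\in\A$, apply $\log\circ\Ad$ to both sides of
$e^{t\ad z}x=(tz)*x*(tz)^{-1}$. This gives
\[
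\ad\big(e^{t\ad z}x\big)=e^{t\ad z}\,\ad(x)\,e^{-t\ad z}.
\]
Differentiating at $t=0$, we obtain
$\ad([z,x])=\ad(z)\ad(x)-\ad(x)\ad(z)$, which is the Jacobi identity.
\end{proof}

\section{Powers and conjugation determine the group law}
We come to the estimate which replaces Lazard's theorem.

\begin{prop}\label{rigid}
Let $*$ and $\diamond$ be multiplications making a ball $B\sub\K^d$ a
$C^1$-Lie group with neutral element $0$. Suppose that $x^p=px$ in both
groups and that, for each $x\in B$, conjugation by $x$ is the same map
$I_x$ in both groups. Then $*$ and $\diamond$ agree on some ball.
\end{prop}
\begin{proof}
Shrink $B$ so that Lemma~\ref{small} holds for both laws, with
$\ve=|p|^2$. Set
\[
\delta(x,y):=\frac{\|x*y-x\diamond y\|}{\|y\|}\quad
\mbox{for $x,y\in B$ with $y\neq0$,}\qquad C:=\sup\delta .
\]
By Lemma~\ref{small}\,(a), $C$ is finite. The same estimate, applied on
smaller balls with smaller $\ve$, shows that $\delta(x,y)\to0$ as
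$(x,y)\to(0,0)$. We claim that
\begin{equation}\label{contract}
\delta(x,y)\leq\max\{\delta(px,py),\;|p|\,C\}.
\end{equation}
Granting this, iteration gives
$\delta(x,y)\leq\max\{\delta(p^nx,p^ny),|p|\,C\}$ for all $n$. Letting
$n\to\infty$, we get $C\leq|p|\,C$. Hence $C=0$, as required.

To prove (\ref{contract}), note that in any group the elements
$u_n:=y^{-1}\cdot y^{-n}x^{-n}yx^ny^n$ satisfy
$xy\cdot x^ny^n=x^{n+1}y^{n+1}u_n$, whence
\begin{equation}\label{collect}
(xy)^p=x^py^p\,u_{p-1}\cdots u_1 .
\end{equation}
Now fix $x,y\in B$ with $y\neq0$. Let $u_n$ be these elements formed in
$(B,*)$, and $v_n$ those formed in $(B,\diamond)$. Since the conjugation
maps coincide,
\[
y*u_n=I_y^{-n}\big(I_x^{-n}(y)\big)=y\diamond v_n .
\]
As $y*u_n$ is conjugate to $y$, Lemma~\ref{small}\,(b) and (c) give
$\|u_n\|=\|y*u_n-y\|\leq|p|^2\|y\|$. So, with $\eta:=|p|^2C\|y\|$,
\[
\|a*u_n-a\diamond u_n\|\leq C\|u_n\|\leq\eta\qquad\mbox{for all $a\in B$.}
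\]
In particular,
$\|v_n-u_n\|=\|y\diamond v_n-y\diamond u_n\|=\|y*u_n-y\diamond u_n\|\leq\eta$.
Passing from $a*u_n$ to $b\diamond v_n$ through $a\diamond u_n$ and
$a\diamond v_n$, and using that translations are isometries, we find that
\begin{equation}\label{step}
\|a*u_n-b\diamond v_n\|\leq\max\{\|a-b\|,\;\eta\}\qquad
\mbox{for all $a,b\in B$.}
\end{equation}
In our two groups, (\ref{collect}) reads
\begin{align*}
p(x*y)&=(px)*(py)*u_{p-1}*\cdots*u_1,\\
p(x\diamond y)&=(px)\diamond(py)\diamond v_{p-1}\diamond\cdots\diamond v_1 .
\end{align*}
Applying (\ref{step}) $p-1$ times, we conclude that
\[
|p|\,\|x*y-x\diamond y\|\leq
\max\big\{\|(px)*(py)-(px)\diamond(py)\|,\;\eta\big\}.
\]
Division by $|p|\,\|y\|=\|py\|$ gives (\ref{contract}).
\end{proof}

\section{The compatible analytic structure}
{\bf Proof of Theorem~A.}
We may assume that $d=\dim G\geq1$. Let $\psi$ be the chart from
Corollary~\ref{logchart} and $*$ the multiplication in this chart. Let
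$\diamond$ be the Hausdorff multiplication of the bracket from
Proposition~\ref{bracket}. By \ref{quoted}\,(c), the two laws satisfy the
hypotheses of Proposition~\ref{rigid} on a small ball. Hence, for a
suitable ball $B$, the set $U:=\psi^{-1}(B)$ is an open subgroup of $G$ and
\[
\psi\colon U\to(B,\diamond)
\]
is both a group isomorphism and a $C^k$-diffeomorphism.

For $g\in G$, define $\psi_g\colon gU\to B$ by $\psi_g(gu):=\psi(u)$.
These are charts of the given $C^k$-manifold $G$. Two of their domains are
disjoint or equal, and in the second case the transition map is a left
translation of $(B,\diamond)$. Thus the $\psi_g$ form an analytic atlas
which induces the given $C^k$-structure.

It remains to check that the group operations are analytic. For $g\in G$,
the map $x\mapsto\psi(g\psi^{-1}(x)g^{-1})$ is $C^1$ on some ball and
commutes with multiplication by $p$. By Lemma~\ref{linear}, it agrees there
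with a linear map $A_g$. Since
\[
(gu)(hv)=gh\,(h^{-1}uh)\,v\qquad\mbox{and}\qquad
(gu)^{-1}=g^{-1}(gu^{-1}g^{-1}),
\]
multiplication near $(g,h)$ is the map
$(x,y)\mapsto(A_{h^{-1}}x)\diamond y$ in the charts $\psi_g$, $\psi_h$,
$\psi_{gh}$, and inversion near $g$ is the map $x\mapsto-A_gx$ in the charts
$\psi_g$, $\psi_{g^{-1}}$. Both are analytic.\Punkt

\appendix
\section{Proofs of the two calculus lemmas}
{\bf Proof of Lemma~\ref{strict}.}
The continuous map $(x,v,t)\mapsto f^{[1]}(x,v,t)-f'(0)v$ vanishes on the
compact set $\{0\}\times\A^d\times\{0\}$. Its norm is therefore at most
$\ve$ for all $v\in\A^d$ and all small $x$ and $t$. Now write $y-x=tv$ with
$v\in\A^d$ and $|t|=\|y-x\|$, and multiply by $|t|$.\Punkt\medskip

\noindent
{\bf Proof of Lemma~\ref{limit}.}
We use induction on $j$, for all $d$ and $e$; the case $j=0$ is clear.
Let $j\geq1$. By the inductive hypothesis, the maps $\T f_n|_{D_1}$ converge
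uniformly to a $C^{j-1}$-map. This map has the form
$(x,y,t)\mapsto(f(x),h(x,y,t),t)$, where $f=\lim f_n$. So $f$ and $h$ are
$C^{j-1}$, and
\[
f(x+ty)-f(x)=t\,h(x,y,t)\qquad\mbox{on $D_1$.}
\]
The quotient $(f(x+ty)-f(x))/t$ is $C^{j-1}$ where $t\neq0$. For each
$c\in\K^\times$, the map $c^{-1}h(x,cy,t/c)$ extends it to a $C^{j-1}$-map
on the open set $D\times c^{-1}D\times c\A$. These sets cover the part of
$D^{[1]}$ where $t=0$, and the extensions agree on overlaps by continuity.
Hence $f$ is $C^j$, with $f^{[1]}=h$ on $D_1$. Finally,
$f_n'(0)y\to h(0,y,0)=f'(0)y$ for all $y\in D$.\Punkt

\end{document}
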